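\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Cross-ratio degrees and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N10, 14H10, 05C70}

\begin{abstract}
  A \emph{cross-ratio degree} is the number of configurations of $n$
  points on $\P^1$ that have $n-3$ general prescribed cross-ratios.
  Silversmith bounded it by the number of perfect matchings of a
  bipartite graph. Earlier proofs of this bound go through
  intersection theory. We give a one-page proof based on Lagrange
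  interpolation and the implicit function theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

\subsection{Cross-ratio degrees and main result}
Four distinct points of $\P^1$ have a M\"obius-invariant
\emph{cross-ratio}, given for finite points by
\begin{equation}\label{eq:CR}
  \CR(z_1,z_2,z_3,z_4)=\frac{(z_3-z_1)(z_4-z_2)}{(z_3-z_2)(z_4-z_1)}.
\end{equation}
Let $V$ be a set of size $n\ge4$, put $m=n-3$, and let $\T$ be a
hypergraph on $V$ with hyperedges $e_1,\ldots,e_m$ of size 4,
repetitions allowed. Write $M_{0,n}$ for the $m$-dimensional variety
of configurations $(z_v)_{v\in V}$ of distinct points of $\P^1$ modulo
M\"obius transformations. After ordering each hyperedge, we may take
its cross-ratio, and so obtain a map
$$\CR_{\T}=(\CR_1,\ldots,\CR_m):M_{0,n}\to\C^m.$$
The number $d_{\T}$ of points in a general fiber is the
\textbf{\textit{cross-ratio degree}} of $\T$. It is independent of the
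orderings, and it is zero when $\CR_{\T}$ is not dominant.

Let $G_{\T}$ be the bipartite graph that joins $v\in V$ to $e_i$
whenever $v\in e_i$, and let $P(G)$ denote the number of perfect
matchings of a graph $G$. We give a new proof of the following theorem
of Silversmith.

\begin{thm}[{\cite[Thm. 1.1]{Sil22}}]\label{thm:Matchings}
  For every such $\T$ and all distinct $v_1,v_2,v_3\in V$,
  $$d_{\T}\le P(G_{\T}-\{v_1,v_2,v_3\}).$$
\end{thm}

In Section \ref{sec:Reformulation} we fix the points labeled
$v_1,v_2,v_3$ and clear denominators, which turns the cross-ratio
constraints into polynomial equations. In Section \ref{sec:Proof} we
regard the perfect matchings as points of a finite grid. Each grid
point has a Lagrange polynomial. After a small perturbation of the
equations, every Lagrange polynomial that does not belong to a
matching can be exchanged for a multiple of one of the equations,
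without losing the property of being a basis. The bound is then a
dimension count. Section \ref{sec:Analysis}, which the proof does not
use, explains why the perturbation is needed.

Apart from linear algebra, the proof uses two facts from calculus: the
implicit function theorem, and Sard's theorem that almost every value
of a smooth map is regular.

\subsection{Alternate proofs of the bound}\label{sec:Alternate}

\subsubsection{Curve counting}
The original proof \cite{Sil22} identifies $d_{\T}$ with a count of
rational curves in a product of projective lines. It computes the
classes of the incidence conditions in a product of copies of $\P^3$,
and compares their product with $d_{\T}$ by means of Kleiman's
transversality theorem and semicontinuity results from EGA.

\subsubsection{Intersection theory on $(\P^1)^{n-3}$}
Brakensiek--Eur--Larson--Li \cite[Thm. C]{BELL25} extend the bound to
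Kapranov degrees. They push divisor classes forward along a birational
map $\overline{M}_{0,n}\to(\P^1)^{n-3}$ and compare intersection
numbers. Fink--Nabijou--Silversmith \cite[Thm. A]{FNS26} extend it to
configurations in higher-dimensional projective space, compactifying
the moduli space to a product of projective spaces. These are the
closest earlier works, and we share their first step of fixing three
points.

For cross-ratios, this route can be pared down to Lemma
\ref{lem:Reformulation} below followed by the multihomogeneous
B\'ezout inequality. (See \cite{BES20} for a similar use of that
inequality, and of permanents, in rigidity theory.) All of the work
then lies in the cited inequality. Moreover, the equations may have
infinitely many solutions (Example \ref{ex:Line}), so one needs the
version that bounds isolated solutions in the presence of excess
components, as in \cite[Ch. 12]{Ful98} or \cite{MS87}. Section
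\ref{sec:Proof} replaces this input with a direct argument. It needs
no compactification, intersection numbers or multiplicities, and no
analysis of solutions at infinity.

\subsubsection{Polynomial system solving}
Two of our ingredients are borrowed from this subject. Comparing a
system with one made of products of linear forms is the idea behind
the homotopy of Morgan--Sommese \cite{MS87}. The operator $M$ of
Section \ref{sec:UpperBound} is modeled on Macaulay's resultant matrix
\cite{Mac02}, and Canny \cite{Can90} used a perturbation to turn that
matrix into an invertible one of the form $M+t\Id$. What we add is the
choice of a Lagrange basis, in which the perfect matchings can be read
off immediately.

\section{Reformulation as a root-counting problem}\label{sec:Reformulation}

Fix $\T$ and $v_1,v_2,v_3$. Write $[k]=\{1,\ldots,k\}$, and set
$$W=V\setminus\{v_1,v_2,v_3\},\qquad S_i=e_i\cap W\quad(i\in[m]).$$
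Then $|W|=m$, and a perfect matching of $G_{\T}-\{v_1,v_2,v_3\}$ is a
bijection $a:W\to[m]$ such that $v\in S_{a(v)}$ for all $v\in W$.

We work with polynomials in the $m$ variables $z_v$, $v\in W$. Call a
polynomial \emph{multi-affine in $S_i$} if it has degree at most 1 in
each $z_v$ with $v\in S_i$ and involves no other variable. A common
zero of $m$ polynomials is \emph{nondegenerate} if their Jacobian
matrix is invertible there.

\begin{lem}\label{lem:Reformulation}
  Suppose $d_{\T}>0$. Then there are polynomials $F_1,\ldots,F_m$,
  with $F_i$ multi-affine in $S_i$, that have at least $d_{\T}$
  nondegenerate common zeros in $\C^W$.
\end{lem}
\begin{proof}
  Each point of $M_{0,n}$ has a unique representative with
  $(z_{v_1},z_{v_2},z_{v_3})=(0,1,-1)$. The representatives with no
  point at $\infty$ form a dense Zariski-open subset $U$ of $M_{0,n}$,
  which the remaining coordinates identify with an open subset of
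  $\C^W$. A general fiber of $\CR_{\T}$ lies in $U$. So by Sard's
  theorem, $\CR_{\T}|_U$ has a regular value
  $(\lambda_1,\ldots,\lambda_m)$ with $d_{\T}$ preimages.

  Write $\CR_i=A_i/B_i$ as in \eqref{eq:CR}. Each of the four points
  occurs once in the numerator and once in the denominator, so $A_i$
  and $B_i$ are multi-affine in $S_i$. Hence so is
  $$F_i=A_i-\lambda_iB_i=B_i\cdot(\CR_i-\lambda_i).$$
  At each of the preimages we have $F_i=0$, $B_i\ne0$ and
  $dF_i=B_i\,d\!\CR_i$ for all $i$. The preimages are therefore
  nondegenerate common zeros.
\end{proof}

\section{Proof of Theorem \ref{thm:Matchings}}\label{sec:Proof}

We may assume that $d:=d_{\T}$ is positive. Let $F_1,\ldots,F_m$ be as
in Lemma \ref{lem:Reformulation}.

\subsection{Lagrange polynomials and matchings}
Put $N=\max(m,d)$, and let $R$ be the vector space of polynomials of
degree less than $N$ in each variable. For each point $a$ of the grid
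$[N]^W\subseteq\C^W$, and each $i\in[m]$, define
$$L_a=\prod_{v\in W}\ \prod_{c\in[N]\setminus\{a(v)\}}(z_v-c),
\qquad\qquad Q_i=\prod_{v\in S_i}(z_v-i).$$
The polynomial $L_a\in R$ vanishes at every grid point except $a$.
Since $\dim R=N^m$, the $L_a$ form a basis of $R$. Since $N\ge m$,
every perfect matching $a:W\to[m]$ is a grid point.

\begin{lem}\label{lem:Divides}
  If $a\in[N]^W$ is not a perfect matching, then $Q_i$ divides $L_a$
  for some $i\in[m]$.
\end{lem}
\begin{proof}
  Suppose that each $S_i$ contained a vertex $v$ with $a(v)=i$. These
  $m$ vertices would be distinct and would exhaust $W$, making $a$ a
  perfect matching. So for some $i$ we have $a(v)\ne i$ for all
  $v\in S_i$. Then every factor $z_v-i$ of $Q_i$ occurs in $L_a$.
\end{proof}

\subsection{Proof of the upper bound}\label{sec:UpperBound}

\begin{proof}[Proof of Theorem \ref{thm:Matchings}]
  For each grid point $a$ that is not a perfect matching, choose an
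  index $i=i(a)$ as in Lemma \ref{lem:Divides}. Define a linear map
  $M:R\to R$ by
  $$M(L_a)=
  \begin{cases}
    0&\text{if $a$ is a perfect matching,}\\
    F_i\cdot(L_a/Q_i)&\text{otherwise.}
  \end{cases}$$
  This does lie in $R$: dividing by $Q_i$ lowers the degree in each
  $z_v$ with $v\in S_i$ by one, and multiplying by $F_i$ raises only
  these degrees, each by at most one.

  The $F_i$ have $d$ nondegenerate common zeros. By the implicit
  function theorem, for all sufficiently small $t\in\C$ the system
  \begin{equation}\label{eq:Perturbed}
    F_1+tQ_1=\cdots=F_m+tQ_m=0
  \end{equation}
  has $d$ distinct solutions $p_1,\ldots,p_d$, one near each of these
  zeros. Fix such a $t$ for which $-t$ is not an eigenvalue of $M$,
  and consider the composite
  $$\Phi:R\xrightarrow{\ M+t\Id\ }R
  \xrightarrow{\ h\,\mapsto\,(h(p_1),\ldots,h(p_d))\ }\C^d.$$
  The first arrow is invertible. The second is surjective, because for
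  each $k$ some product of $d-1<N$ affine-linear functions vanishes at
  all the $p_j$ except $p_k$. Thus the vectors $\Phi(L_a)$ span
  $\C^d$.

  If $a$ is not a perfect matching, then
  $$(M+t\Id)(L_a)=(F_i+tQ_i)\cdot(L_a/Q_i),$$
  so $\Phi(L_a)=0$ by \eqref{eq:Perturbed}. Hence $\C^d$ is spanned by
  the vectors $\Phi(L_a)$ with $a$ a perfect matching, and
  $d\le P(G_{\T}-\{v_1,v_2,v_3\})$.
\end{proof}

\begin{ex}\label{ex:Running}
  Take the running example of \cite{Sil22}, with $e_1=\{1,2,3,4\}$,
  $e_2=\{1,2,5,6\}$ and $e_3=\{3,4,5,6\}$, and delete the vertices
  $1,2,3$. Then
  $$Q_1=z_4-1,\qquad Q_2=(z_5-2)(z_6-2),\qquad
  Q_3=(z_4-3)(z_5-3)(z_6-3).$$
  The only Lagrange polynomials divisible by no $Q_i$ are those of the
  grid points $(z_4,z_5,z_6)=(1,2,3)$ and $(1,3,2)$. These are the two
  perfect matchings, so $d_{\T}\le2$. Equality holds by
  \cite[Ex. 1.3]{Sil22}.
\end{ex}

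\section{Some analysis of the proof}\label{sec:Analysis}

One cannot obtain Theorem \ref{thm:Matchings} by counting all common
zeros of the $F_i$. Clearing denominators can introduce infinitely
many spurious zeros, and this is the reason for passing to
\eqref{eq:Perturbed}.

\begin{ex}\label{ex:Line}
  Let $e_1=\{1,2,3,4\}$, $e_2=\{1,2,3,5\}$ and $e_3=\{1,2,3,6\}$. The
  three cross-ratios determine $z_4,z_5,z_6$ from $z_1,z_2,z_3$, so
  $d_{\T}=1$. Now delete the vertices $4,5,6$. The numerator and
  denominator of \eqref{eq:CR} both vanish when three of the four
  points coincide. So whatever the $\lambda_i$ are, the $F_i$ vanish
  on the whole line $z_1=z_2=z_3$. The remaining graph is $K_{3,3}$,
  and the theorem gives the strict inequality $1<6$.
\end{ex}

\begin{rem}
  Section \ref{sec:Proof} uses nothing about the $F_i$ except that
  they are multi-affine in the $S_i$, and for such systems the bound
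  is optimal. Indeed, each perfect matching $a$ is a common zero of
  $Q_1,\ldots,Q_m$. Exactly one factor of each $Q_i$ vanishes at $a$,
  namely $z_{a^{-1}(i)}-i$, so this zero is nondegenerate. A better
  bound on $d_{\T}$ must therefore use more of the structure of the
  cross-ratio, such as the vanishing in Example \ref{ex:Line}.
\end{rem}

\end{document}
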